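\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\H{\mathbb H}
\def\Qb{\overline{\mathbb Q}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\SL{\operatorname{SL}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A height bound for isogenous points]{A square root height bound for isogenous points on rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the points of a non-special rational curve in $Y(1)^2$ which lie on $Y_0(N)$ have height $O(\sqrt N\log 2N)$, whatever their degree. This is a partial result towards Habegger's conjectured bound $O(\log 2N)$.
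\end{abstract}

\maketitle

\section{Introduction}

\subsection{Habegger's conjecture}
A plane curve usually contains infinitely many points whose two coordinates are the $j$-invariants of isogenous elliptic curves. Habegger \cite{Hab} conjectured that the height of such a point grows at most logarithmically with the degree of the isogeny.

To state this, identify $Y(1)$ with the affine line by means of $j$, and let $Y_0(N)\subset Y(1)^2$ be the zero locus of the modular polynomial $\Phi_N$. A curve in $Y(1)^2$ is \emph{special} if it is some $Y_0(M)$, or a line on which one coordinate is constant and equal to a singular modulus. We write $x_1,x_2$ for the coordinates and $h(P)$ for the larger of the absolute logarithmic heights of $x_1(P)$ and $x_2(P)$. All curves are irreducible and defined over $\Qb\subset\C$.

\begin{conjecture}[Habegger \cite{Hab}]\label{conj}
If $C\subset Y(1)^2$ is not special, then $h(P)\ll_C\log 2N$ for all $N\ge1$ and all $P\in C\cap Y_0(N)$.
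\end{conjecture}

The behaviour of the Faltings height under isogenies gives the following case.

\begin{theorem}[Habegger {\cite[Theorem 1.1]{Hab}}]\label{thm-hab}
Conjecture \ref{conj} holds if $x_1$ and $x_2$ have different degrees on $C$, a constant function having degree $0$.
\end{theorem}

This estimate underlies the work of Habegger and Pila \cite{HP} on the Zilber--Pink conjecture. When the two degrees agree, $C$ is called \emph{symmetric}, and the proof breaks down. For any non-special curve, Cohen's estimate \cite{Coh} for the height of $\Phi_N$ and the arithmetic B\'ezout inequality give
\begin{equation}\label{bezout}
[\Q(P):\Q]\,h(P)\ll_{C,\varepsilon}N^{1+\varepsilon}.
\end{equation}
Thus the trivial exponent of $N$ in a bound for $h(P)$ is $1+\varepsilon$.

The later work on symmetric curves that we know of rests on $G$-functions and concerns points satisfying \emph{two} modular relations. Daw and Orr \cite{DO} treated curves in $Y(1)^n$ whose closure contains $(\infty,\dots,\infty)$, Daw, Orr, and Papas \cite{DOP} treated further curves in $Y(1)^3$, and Papas \cite{Pap} recently treated all Hodge generic curves in $Y(1)^3$, using an interpolation theorem of OpenAI \cite{OAI}. The resulting height bounds depend on the degree of the point. There is also a recent preprint \cite{OAI2} on the Zilber--Pink conjecture in general, which we have not seen. That conjecture makes no prediction about the heights in Conjecture \ref{conj}, where only one relation is imposed.

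\subsection{Purpose of the article}
We halve the trivial exponent for a class of symmetric curves which includes all rational ones. We use one modular relation, and the degree of the point does not enter. Let $\overline C$ be the smooth projective model of $C$, and let $D_i$ be the polar divisor of $x_i$ on $\overline C$. Consider the following two properties.
\begin{enumerate}
\item[$(\mathcal C1)$] Both coordinates are non-constant on $C$, and $C\ne Y_0(M)$ for all $M\geq1$.
\item[$(\mathcal C2)$] There are an integer $k\ge1$ and a function $f\in\Qb(C)^\times$ with divisor $k(D_1-D_2)$.
\end{enumerate}

\begin{theorem}\label{mainth}
Let $C\subset Y(1)^2$ satisfy $(\mathcal C1)$ and $(\mathcal C2)$. Then, for all $N\ge1$ and all $P\in C\cap Y_0(N)$, we have
\[
h(P)\ll_C\sqrt N\,\log 2N .
\]
\end{theorem}

In genus zero every divisor of degree zero is principal. Theorems \ref{thm-hab} and \ref{mainth} therefore give

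\begin{corollary}
The bound of Theorem \ref{mainth} holds for every non-special curve of geometric genus zero in $Y(1)^2$.
\end{corollary}

Property $(\mathcal C2)$ also holds for curves of arbitrarily large genus. For example, on $x_1^n+x_2^n=x_1^nx_2^n$ one can take $f=x_2/x_1$. Under the boundary hypothesis of \cite{DO}, a simpler argument removes both $(\mathcal C2)$ and the logarithm.

\begin{theorem}\label{thm-cusp}
Let $C$ satisfy $(\mathcal C1)$, and suppose that its closure in $(\mathbb P^1)^2$ contains $(\infty,\infty)$. Then $h(P)\ll_C\sqrt N$ for all $N\geq1$ and all $P\in C\cap Y_0(N)$.
\end{theorem}

These results fall short of Conjecture \ref{conj}, both in the size of the bound and in the class of curves. The exponent $1/2$ is nevertheless a threshold. For a point $P$ of degree $d$ without complex multiplication, the isogeny estimate \cite[Th\'eor\`eme 1.4]{GR} gives $\sqrt N\ll d\,(h(P)+\log 2d)$. Any exponent below $1/2$ would thus force $d$ to exceed a power of $N$, which is the Galois bound needed in \cite{HP}.

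To prove Theorem \ref{mainth}, we attach to $P$ a quotient of two values of the discriminant function and multiply a power of it by $f(P)$. The resulting number has height $O(\log 2N)$, however large $h(P)$ is. At every place where $P$ is close to a fixed point $Q\in C\cap Y_0(M)$, this number is close to one of $O(\sqrt N)$ explicit algebraic numbers. The function in Kronecker's limit formula shows that, for a suitable $Q$, it equals none of them. The product formula then bounds $h(P)$.

Several ingredients are known. The estimate for the discriminant quotient is a local form of Faltings' isogeny lemma, which is also the basis of Theorem \ref{thm-hab}. Congruences between $j$-invariants were studied through homomorphisms over Artinian rings by Gross and Zagier \cite{GZ}. The composite of a moving and a fixed isogeny, and its integral trace, are used in \cite{DOP,OAI,Pap}, following ideas of Andr\'e and Beukers. There the dependence of the trace on the place is the main difficulty. Here the small height allows us to multiply over all possible traces. The proof of Theorem \ref{thm-cusp} adapts the analysis at the cusp used by K\"uhne \cite{Ku} and by Bilu, Masser, and Zannier \cite{BMZ} for special points.

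\subsection{Outline of the article}
Section \ref{sec-back} fixes notation and introduces the discriminant quotient. In Section \ref{sec-local} we estimate it at every place. In Section \ref{sec-base} we choose the base points. Theorems \ref{mainth} and \ref{thm-cusp} are proved in Section \ref{sec-proof}. Two standard lemmas needed in Section \ref{sec-base} are proved in Section \ref{sec-tech}.

\section{Background material}\label{sec-back}

\subsection{Places and local heights}
Let $K$ be a number field over which $C$ and all other fixed data are defined. For a place $w$ of a finite extension $L$ of $K$, let $|\cdot|_w$ extend the usual real or $p$-adic absolute value, and put $d_w=[L_w:\Q_w]/[L:\Q]$. The place of $K$ below $w$ is always called $v$. We set $e_v=1$ if $v$ is archimedean and $e_v=0$ otherwise, so that $\sum_wd_we_v=1$.

The symbol $c_v$ denotes a family of real numbers $c_v\ge1$, equal to $1$ for all but finitely many $v$. It depends only on the fixed data, never on $P$, $N$, or $L$, and it may be enlarged from one occurrence to the next. The sum $\sum_wd_w\log c_v$ is finite and independent of $L$.

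We use the following standard facts about local heights on $\overline C$ (see \cite[Chapters 4 and 10]{Lang}).
\begin{enumerate}
\item[(H1)] Local heights are additive in the divisor, and two local heights for the same divisor differ by at most $\log c_v$. If $g$ is a non-zero rational function, then $-\log|g|_w$ is a local height for its divisor, and $\log^+|g|_w$ is one for its polar divisor.
\item[(H2)] The minimum of local heights for effective divisors $Z_1,Z_2$ is a local height for $\min(Z_1,Z_2)$.
\item[(H3)] If $\lambda_w$ is a local height for a point $Q\in\overline C(K)$, then $h(P)\ll\max\{1,\sum_wd_w\lambda_w(P)\}$ for $P\ne Q$.
\end{enumerate}

From now on $C$ satisfies $(\mathcal C1)$. Each set $C\cap Y_0(N)$ is then finite and consists of algebraic points. Let $C^\circ$ be the set of smooth points of $C$ with neither coordinate in $\{0,1728\}$. Its complement in $C$ is finite, so it suffices to prove our theorems for $P\in C^\circ$. We view $C^\circ$ as a subset of $\overline C$. Under $(\mathcal C2)$, the function $f$ has no zeros or poles on $C^\circ$.

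\subsection{The discriminant quotient}
Let $E$ be an elliptic curve in characteristic zero and $\omega$ a non-zero invariant differential. Let $\Delta(E,\omega)$ be the discriminant of a Weierstrass equation with differential $\omega$. It satisfies $\Delta(E,\mu\omega)=\mu^{-12}\Delta(E,\omega)$. For an isogeny $\phi:E_1\to E_2$ with $\phi^*\omega_2=\mu\omega_1$, we put
\begin{equation}\label{def-delta}
\delta(\phi):=\mu^{12}\,\frac{\Delta(E_2,\omega_2)}{\Delta(E_1,\omega_1)} .
\end{equation}
This number does not depend on $\omega_1$ and $\omega_2$. It is invariant under isomorphisms and compatible with extension of the base field, so it can be computed at each place from any convenient models.

Over $\C$, write $E_i=\C/\Lambda_i$ with $\Lambda_i=\Z+\Z\tau_i$ and $\tau_i\in\H$. An isogeny of degree $N$ is multiplication by a number $\mu$ with $[\Lambda_2:\mu\Lambda_1]=N$. With $\Delta=\eta^{24}$, where $\eta$ is Dedekind's function, we have
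\begin{equation}\label{delta-complex}
\delta(\phi)=\mu^{12}\frac{\Delta(\tau_2)}{\Delta(\tau_1)},\qquad |\mu|^2=N\,\frac{\Im\tau_2}{\Im\tau_1}.
\end{equation}
Define $\kappa:\C\to\R$ by $\kappa(j(\tau))=\log\bigl(|\eta(\tau)|^4\Im\tau\bigr)$. This is the function in Kronecker's limit formula, and \eqref{delta-complex} yields
\begin{equation}\label{delta-kron}
\log|\delta(\phi)|=6\log N+6\kappa(j(E_2))-6\kappa(j(E_1)).
\end{equation}

\subsection{Tate curves}\label{subsec-tate}
Let $w$ be a finite place and $|j|_w>1$. Over an algebraic closure of the completion, the curve with invariant $j$ is the Tate curve $\mathbb G_m/q^{\Z}$. Both $jq$ and $j\Delta(q)$, where $\Delta(q)=q\prod_{n\geq1}(1-q^n)^{24}$, are power series in $1/j$ with integer coefficients and constant term $1$. An isogeny $\phi$ of degree $N$ between Tate curves with parameters $q_1,q_2$ is induced by $u\mapsto u^a$ (see \cite{Tate}), and there is an integer $b$ with
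\begin{equation}\label{delta-tate}
q_1^{a}=q_2^{b},\qquad ab=N,\qquad \delta(\phi)=a^{12}\frac{\Delta(q_2)}{\Delta(q_1)}.
\end{equation}

\section{Local estimates}\label{sec-local}

In this section we assume $(\mathcal C2)$. Let $P\in C^\circ\cap Y_0(N)$, and let $\phi:E_1\to E_2$ be an isogeny of degree $N$ with $j(E_i)=x_i(P)$. We take $L$ large enough to contain all algebraic numbers that occur.

\begin{proposition}\label{prop-size}
At every place $w$ of $L$ we have
\[
|\delta(\phi)^kf(P)|_w\le c_v\,N^{12ke_v}.
\]
\end{proposition}

\begin{proof}
Put $J_i=\max\{1,|x_i(P)|_w\}$. By (H1), both $-\log|f(P)|_w$ and $k\log(J_1/J_2)$ are local heights for $k(D_1-D_2)$. Hence $|f(P)|_w\le c_v(J_2/J_1)^k$, and it suffices to show that
\begin{equation}\label{size-delta}
|\delta(\phi)|_w\le c_v\,N^{12e_v}J_1/J_2 .
\end{equation}

Let $w$ be finite. After a finite extension, both curves have semistable minimal Weierstrass equations, whose discriminants have absolute value $1/J_i$. The isogeny extends to the N\'eron models, so $|\mu|_w\le1$ in \eqref{def-delta}. This gives \eqref{size-delta} with $c_v=1$.

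Let $w$ be archimedean, and take $\tau_1,\tau_2$ in the standard fundamental domain. On this domain $|\Delta|\max\{1,|j|\}$ is bounded above and below by positive constants. By \eqref{delta-complex},
\[
|\delta(\phi)|_w\ll N^6\Bigl(\frac{\Im\tau_2}{\Im\tau_1}\Bigr)^6\frac{J_1}{J_2}.
\]
The number $N/\mu$ is a non-zero element of $\Lambda_1$, so $|N/\mu|\ge1$. By \eqref{delta-complex} this means that $\Im\tau_2\le N\Im\tau_1$, and \eqref{size-delta} follows.
\end{proof}

Now fix a point $Q\in C^\circ\cap Y_0(M)$ and an isogeny $\psi:E_2'\to E_1'$ of degree $M$, where $j(E_i')=x_i(Q)$. They belong to the fixed data. For $P\neq Q$ we put
\begin{equation}\label{def-beta}
\beta:=\bigl(\delta(\phi)\delta(\psi)\bigr)^k\,\frac{f(P)}{f(Q)},\qquad
\epsilon_w:=\max_{i=1,2}|x_i(P)-x_i(Q)|_w .
\end{equation}
For $n\ge1$, let $\Sigma_n$ consist of $\pm\sqrt n$ and of the roots of all polynomials $X^2-tX+n$ with $t\in\Z$ and $t^2\le4n$. This is a Galois stable set of at most $8\sqrt n+4$ algebraic integers, all of complex absolute value $\sqrt n$.

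\begin{proposition}\label{prop-approx}
There is a family $c_v$ such that, at every place $w$ with $c_v\epsilon_w<1$, some $\xi\in\Sigma_{MN}$ satisfies
\[
|\beta-\xi^{12k}|_w\le c_v\,N^{6ke_v}\epsilon_w^{1/2}.
\]
\end{proposition}

\begin{proof}
Write $n=MN$, $\epsilon=\epsilon_w$, and $z=\delta(\phi)\delta(\psi)$. Since $Q$ is a smooth point of $C$, the function $f/f(Q)$ is a quotient of two polynomials in $x_1,x_2$ which take the value $1$ at $Q$. Thus $|f(P)/f(Q)-1|_w\le c_v\epsilon$ whenever $c_v\epsilon<1$. It therefore suffices to find $\xi\in\Sigma_n$ with
\begin{equation}\label{approx-z}
|z-\xi^{12}|_w\le c_v\,N^{6e_v}\epsilon^{1/2}.
\end{equation}
At a finite place, the isogenous curves $E_1'$ and $E_2'$ either both have integral $j$-invariant or both do not. So there are three cases.

\smallskip
\emph{Case 1: $w$ is finite and $|x_i(Q)|_w\le1$.} The equation
\[
\mathcal E(s):\quad Y^2+XY=X^3-\frac{36}{s-1728}X-\frac1{s-1728}
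\]
has invariant $s$ and discriminant $s^2/(s-1728)^3$. For each $i$ and $v$, fix a change of variables over $\overline{K}_v$ which gives $\mathcal E(x_i(Q))$ integral coefficients and unit discriminant. We take the identity when $x_i(Q)$ and $x_i(Q)-1728$ are units, which is the case for almost all $v$. Apply the same change of variables to $\mathcal E(x_i(P))$. If $c_v\epsilon<1$, the coefficients of the two resulting equations differ by at most $c_v\epsilon$. We use these equations for $E_i'$ and $E_i$, and denote their differentials by $\omega_i'$ and $\omega_i$.

Let $\mathcal O$ be the valuation ring of a finite extension of $L_w$ over which these equations, $\phi$, and $\psi$ are defined. Put
\[
I=\{y\in\mathcal O:|y|_w\le c_v\epsilon\},\qquad R=\mathcal O/I.
\]
The ring $R$ is local and Artinian. All four equations define elliptic curves over $\mathcal O$, the isogenies extend over $\mathcal O$, and $E_i$ and $E_i'$ become equal over $R$. We can therefore compose the reductions of the two isogenies to obtain an endomorphism $\theta=\psi_R\circ\phi_R$ of $E_{1,R}$ of degree $n$. By \cite[Theorem 2.6.3]{KM}, an endomorphism of degree $n$ of an elliptic curve over a connected base satisfies
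\[
\theta^2-t\theta+n=0\qquad\text{for some }t\in\Z\text{ with }t^2\le4n .
\]

Write $\phi^*\omega_2=\mu\omega_1$ and $\psi^*\omega_1'=\nu\omega_2'$, and put $\rho=\mu\nu\in\mathcal O$. Then $\theta$ acts on invariant differentials by $\rho$ modulo $I$, so $\rho^2-t\rho+n\in I$. Consequently one root $\xi$ of $X^2-tX+n$ satisfies $|\rho-\xi|_w\le(c_v\epsilon)^{1/2}$. The discriminants of $E_i$ and $E_i'$ are units and are congruent modulo $I$. Hence \eqref{def-delta} gives $z\equiv\rho^{12}\pmod I$, and \eqref{approx-z} follows.

\smallskip
\emph{Case 2: $w$ is finite and $|x_i(Q)|_w>1$.} As $\epsilon<1$, we have $|x_i(P)|_w=|x_i(Q)|_w$. By Section \ref{subsec-tate}, the Tate parameters $q_i$ of $E_i$ and $q_i'$ of $E_i'$ satisfy
\[
|q_i|_w=|q_i'|_w,\qquad |\Delta(q_i)/\Delta(q_i')-1|_w\le\epsilon .
\]
Applying \eqref{delta-tate} to $\phi$ and $\psi$, we get $q_1^a=q_2^b$ and $(q_2')^{a'}=(q_1')^{b'}$ with $ab=N$ and $a'b'=M$. Comparing absolute values gives $aa'=bb'$, so $(aa')^2=n$. Thus $\xi=aa'$ lies in $\Sigma_n$, and \eqref{delta-tate} shows that $|z-\xi^{12}|_w\le\epsilon$.

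\smallskip
\emph{Case 3: $w$ is archimedean.} Fix $\tau_i'\in\H$ with $j(\tau_i')=x_i(Q)$ in the embedding given by $w$. Since $x_i(Q)\ne0,1728$, the function $j$ is locally invertible at $\tau_i'$. For small $\epsilon$ we may therefore write $x_i(P)=j(\tau_i)$ with $\tau_i=\tau_i'+O(\epsilon)$. Let $\Lambda_i,\Lambda_i'$ be the corresponding lattices, let $\phi$ and $\psi$ be multiplication by $\mu$ and $\nu$, and put $\rho=\mu\nu$. By \eqref{delta-complex},
\begin{equation}\label{arch-rho}
|\rho|^2=n(1+O(\epsilon)),\qquad z=\rho^{12}(1+O(\epsilon)).
\end{equation}

Let $A_i:\C\to\C$ be the $\R$-linear map fixing $1$ and sending $\tau_i'$ to $\tau_i$. It maps $\Lambda_i'$ onto $\Lambda_i$ and differs from the identity by $O(\epsilon)$. The $\R$-linear map $\nu A_2^{-1}\mu A_1$ sends $\Lambda_1'$ into itself, so its trace is an integer. This trace is $2\Re\rho+O(\sqrt N\epsilon)$. Let $t$ be the point of $[-2\sqrt n,2\sqrt n]$ nearest to it. Then $t$ is an integer or $\pm2\sqrt n$, so the roots of $X^2-tX+n$ lie in $\Sigma_n$. By \eqref{arch-rho} we still have $t=2\Re\rho+O(\sqrt N\epsilon)$. Therefore
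\[
\rho^2-t\rho+n=(2\Re\rho-t)\rho+n-|\rho|^2=O(N\epsilon),
\]
and one of the roots satisfies $\xi=\rho+O(\sqrt{N\epsilon})$. Together with \eqref{arch-rho}, this proves \eqref{approx-z}.
\end{proof}

\section{Choice of the base points}\label{sec-base}

We keep the assumption $(\mathcal C2)$. To use Proposition \ref{prop-approx}, we must know that $\beta$ differs from all the numbers $\xi^{12k}$. We check this with the complex absolute value on $\Qb\subset\C$. For $P\in C^\circ(\C)$, define
\[
F(P):=\log|f(P)|+6k\,\kappa(x_2(P))-6k\,\kappa(x_1(P)).
\]
By \eqref{delta-kron} and \eqref{def-beta}, we have $\log|\beta|=6k\log(MN)+F(P)-F(Q)$. Every $\xi\in\Sigma_{MN}$ satisfies $\log|\xi^{12k}|=6k\log(MN)$. Hence
\begin{equation}\label{nonvanishing}
F(P)\ne F(Q)\quad\Longrightarrow\quad\prod_{\xi\in\Sigma_{MN}}\bigl(\beta-\xi^{12k}\bigr)\ne0 .
\end{equation}

\begin{proposition}\label{prop-base}
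There are points $Q_1,Q_2\in C^\circ\cap\bigcup_{M\geq1}Y_0(M)$ with $F(Q_1)\ne F(Q_2)$.
\end{proposition}

\begin{proof}
Choose a disc $U\subset\H$ and a holomorphic map $g:U\to\H$ such that $P_\tau=(j(\tau),j(g(\tau)))$ lies in $C^\circ(\C)$ for all $\tau\in U$. Suppose that the assertion is false. By Lemma \ref{lem-dense} and continuity, the function $\tau\mapsto F(P_\tau)$ is then constant. It differs from
\[
6k\bigl(\log\Im g(\tau)-\log\Im\tau\bigr)
\]
by the logarithm of the absolute value of a nowhere vanishing holomorphic function. Applying $\partial\overline\partial$, we obtain
\[
\frac{|g'(\tau)|^2}{(\Im g(\tau))^2}=\frac1{(\Im\tau)^2}.
\]
So $g$ is a holomorphic local isometry of the hyperbolic metric, and is thus given by an element of $\SL_2(\R)$. By Lemma \ref{lem-modular}, this contradicts $(\mathcal C1)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec-proof}

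\begin{proof}[Proof of Theorem \ref{mainth}]
Fix $Q_1,Q_2$ as in Proposition \ref{prop-base}. Given $P\in C^\circ\cap Y_0(N)$, choose $Q\in\{Q_1,Q_2\}$ with $F(Q)\ne F(P)$. In particular $P\ne Q$. There are only two choices for $Q$, so we may treat it as fixed and use the notation of Section \ref{sec-local}. By \eqref{nonvanishing},
\[
B:=\prod_{\xi\in\Sigma_{MN}}\bigl(\beta-\xi^{12k}\bigr)
\]
is a non-zero element of $L$.

Let $w$ be any place. By Proposition \ref{prop-size}, each factor of $B$ has absolute value at most $c_vN^{12ke_v}$. After enlarging $c_v$, at least one factor has absolute value at most
\[
c_vN^{12ke_v}\min\{1,\epsilon_w\}^{1/2}.
\]
Indeed, this follows from Proposition \ref{prop-approx} when that proposition applies. Otherwise $\epsilon_w\ge1/c_v$, and it follows from the first bound. We conclude that
\[
\log|B|_w\le\#\Sigma_{MN}\,\bigl(\log c_v+12ke_v\log N\bigr)-\tfrac12\log^+\epsilon_w^{-1}.
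\]
Multiplying by $d_w$, summing over $w$, and using the product formula, we get
\begin{equation}\label{proximity}
\sum_wd_w\log^+\epsilon_w^{-1}\ll\#\Sigma_{MN}\,\log 2N\ll\sqrt N\log2N .
\end{equation}

Finally, we have
\[
\log^+\epsilon_w^{-1}=\min_{i=1,2}\log^+|x_i(P)-x_i(Q)|_w^{-1}.
\]
Because $Q$ is a smooth point of $C$, the minimum of the zero divisors of $x_1-x_1(Q)$ and $x_2-x_2(Q)$ is the point $Q$ with multiplicity one. By (H1) and (H2), the function $\log^+\epsilon_w^{-1}$ is therefore a local height for $Q$. The theorem now follows from \eqref{proximity} and (H3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cusp}]
Let $Q\in\overline C(K)$ be a common pole of $x_1$ and $x_2$, of orders $r_1$ and $r_2$. Let $P\in C^\circ\cap Y_0(N)$, and let $\lambda_w$ be the value at $P$ of a fixed local height for $Q$. Call $w$ \emph{close} if $\lambda_w>\log c_v$ for a sufficiently large family $c_v$. By (H1) and (H2), a fixed rational function $g$ of order $s$ at $Q$ satisfies
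\begin{equation}\label{order}
-\log|g(P)|_w=s\lambda_w+O(\log c_v)
\end{equation}
at close places. At such a place the series for $q$ in terms of $1/j$ converges at $x_i(P)$, also when $w$ is archimedean. Its value $q_i$ satisfies $-\log|q_i|_w=r_i\lambda_w+O(\log c_v)$.

The expression $G=q(x_1)^{r_2}/q(x_2)^{r_1}$ is a unit in the completed local ring at $Q$. Let $\gamma\in K^\times$ be its value at $Q$. If $\gamma$ is a root of unity, then $G$ is not constant. Otherwise $r_2\tau_1-r_1\tau_2$ would be a rational constant along a branch of $C$, where $x_i=j(\tau_i)$, contrary to $(\mathcal C1)$. Truncating the series for $jq$, which has integer coefficients, we obtain for every fixed $m$ a rational function $G_m$ with $G_m\equiv G$ to order $m$ at $Q$ and $|G(P)-G_m(P)|_w\le c_v\exp(-m\lambda_w)$ at close places. By \eqref{order}, applied to $G_m-\gamma$ with $m$ large, it follows that at close places
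\begin{equation}\label{G-close}
|G(P)-\gamma|_w\le c_v\exp(-\lambda_w),\qquad\text{and } G(P)\ne\gamma\text{ if $\gamma$ is a root of unity}.
\end{equation}

Let $w$ be close. If $w$ is archimedean, write $q_i=\exp(2\pi i\tau_i)$. Then $\tau_2$ is the image of $\tau_1$ under an integer matrix of determinant $N$. If the lower left entry is non-zero, then $\Im\tau_1\Im\tau_2\le N$, and so $\lambda_w\ll\sqrt N$. If that entry is zero, or if $w$ is finite, then $q_1^a=q_2^b$ for positive integers $a,b$ with $ab=N$. This implies
\[
|ar_1-br_2|\,\lambda_w\ll(a+b)\log c_v .
\]
Suppose that $ar_1\ne br_2$. If $ar_1/(br_2)$ lies in $[1/2,2]$, then $a+b\ll\sqrt N$. If it does not, then $a+b\ll|ar_1-br_2|$. Either way $\lambda_w\ll\sqrt N\log c_v$.

It remains to consider the set $S$ of close places at which $ar_1=br_2$, which we may assume to be non-empty. For $w\in S$ the integer $a=\sqrt{Nr_2/r_1}$ does not depend on $w$, and $G(P)^a=1$. Let $B\neq0$ be the product of the numbers $\gamma-\zeta$ over all $a$-th roots of unity $\zeta\ne\gamma$. We have $|B|_w\le c_v^a$ at every place. By \eqref{G-close}, we have $|B|_w\le c_v^a\exp(-\lambda_w)$ for $w\in S$. The product formula gives $\sum_{w\in S}d_w\lambda_w\ll a\ll\sqrt N$. Altogether $\sum_wd_w\lambda_w\ll\sqrt N$, and (H3) finishes the proof.
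\end{proof}

\section{Technical lemmas}\label{sec-tech}

The two facts used in Proposition \ref{prop-base} are well known. We include their proofs.

\begin{lemma}\label{lem-dense}
Let $U\subset\H$ be a disc and let $g:U\to\H$ be holomorphic. Then the points $\tau\in U$ for which $(j(\tau),j(g(\tau)))$ lies on some $Y_0(M)$ are dense in $U$.
\end{lemma}

\begin{proof}
Let $\tau_0\in U$. Infinitely many elements of $\SL_2(\R)$ send $\tau_0$ to $g(\tau_0)$. Choose one, say $\sigma$, which is not identically equal to $g$ on $U$. Choose rational matrices $\sigma_m$ of positive determinant converging to $\sigma$. By Hurwitz's theorem, for large $m$ the function $g(\tau)-\sigma_m\tau$ has a zero $\tau_m$, with $\tau_m\to\tau_0$. Each $\tau_m$ has the required property.
\end{proof}

\begin{lemma}\label{lem-modular}
Let $g\in\SL_2(\R)$, and let $C\subset Y(1)^2$ be a curve containing $(j(\tau),j(g\tau))$ for all $\tau$ in a disc. Then $C=Y_0(M)$ for some $M$.
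\end{lemma}

\begin{proof}
Let $p(x_1,x_2)=0$ define $C$, and put $\Gamma=\SL_2(\Z)$. By analytic continuation, $p(j(\tau),j(g\tau))=0$ on all of $\H$. Replacing $\tau$ by $\sigma\tau$, we see that each function $j\circ g\sigma$ with $\sigma\in\Gamma$ is a root of the non-zero polynomial $p(j,X)$. So there are only finitely many such functions. Two elements $\sigma,\sigma'$ give the same function exactly when $g\sigma'\sigma^{-1}g^{-1}\in\Gamma$. Hence $\Gamma\cap g^{-1}\Gamma g$ has finite index in $\Gamma$.

This subgroup contains non-trivial upper and lower unipotent matrices, so it generates $\mathrm M_2(\Q)$ as a $\Q$-algebra. Conjugation by $g$ is therefore an automorphism of $\mathrm M_2(\Q)$. By the Skolem--Noether theorem, $g$ is a real multiple of a primitive integer matrix, of determinant $M>0$ say. Thus $\Phi_M(j(\tau),j(g\tau))=0$, and $C=Y_0(M)$.
\end{proof}

\end{document}
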